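\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Mw}{\mathcal{M}}
\newcommand{\Nw}{\mathcal{N}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cfr}{\mathfrak{c}}
\newcommand{\dfr}{\mathfrak{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Loc}{\mathbb{LOC}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rs}{{\upharpoonright}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

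\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Cicho\'n's maximum, mad families and well-orders]{Cicho\'n's maximum with $\af=\bfr$ and a $\Delta^1_3$ well-order of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop two tools for FS (finite support) iterations of ccc posets: a tree of almost disjoint families, and a method of coding by graph colorings. The first yields models of $\af=\bfr$ in which Cicho\'n's diagram takes 10 different values, the largest possible number. The second shows that such models can also have a lightface $\Delta^1_3$ well-order of the reals. No large cardinals are used, and there is no upper bound on the values.
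\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine the almost disjointness number $\af$, and obtain a definable well-order of the reals, in models of \emph{Cicho\'n's maximum}. This is the statement that the entries of Cicho\'n's diagram are pairwise different, apart from the two dependent ones, $\add(\Mw)$ and $\cof(\Mw)$. Counting $\aleph_1$ and $\cfr$, there are then 10 values.

Our starting point is the work of Fischer, Friedman, Mej\'ia and Montoya~\cite{FFMM}. Using three-dimensional systems of iterations, they forced 7 values together with $\af=\bfr$. They added a $\Delta^1_3$ well-order when all the values lie below $\aleph_\omega$, and conjectured that this bound is unnecessary. Further 7-value models are due to Mej\'ia~\cite{Mvert} and, with $\af=\bfr$ and the whole left side separated, to Brendle, Cardona and Mej\'ia~\cite{BCM}. Goldstern, Kellner and Shelah~\cite{GKS} obtained Cicho\'n's maximum from strongly compact cardinals, and the large cardinals were then removed in their joint work with Mej\'ia~\cite{GKMS}. Many other characteristics have since been added to these models (see~\cite{CRS,CGMY} and the references there). To our knowledge, neither $\af=\bfr$ nor a projective well-order had been obtained together with 10 values.

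The method of~\cite{GKMS} begins with a ccc poset $\PP$ which makes the entries of the diagram far too large. It then passes to $\PP\cap N$, where $N$ is an intersection of chains of elementary submodels. The known preservation theorems for mad (maximal almost disjoint) families~\cite{BF,FFMM,BCM} are of no direct use in the second step, since a mad family of $V^\PP$ with a name in $N$ leaves a trace of size $\cfr$ in $V^{\PP\cap N}$. We add instead a \emph{tree} of almost disjoint families, indexed so that one of its branches is contained in $N$ and cofinal there. This branch is not maximal in $V^\PP$, but it is maximal in $V^{\PP\cap N}$, and it has size $\bfr$.

As for well-orders, $\Delta^1_3$ definitions with large continuum go back to Harrington~\cite{Har}. The coding in~\cite{FFMM}, taken from~\cite{FFZ}, kills stationary subsets of a cardinal $\omega_n$ and carries this information down one cardinal at a time. This is the source of the bound $\aleph_\omega$. Hoffelner~\cite{Hof} obtained a $\Delta^1_3$ well-order, along with global $\Sigma$-uniformization, with the continuum an arbitrary regular cardinal. From that paper we take the idea of using Cohen subsets of $\omega_1$ to get many almost disjoint coding locations. The coding there relies on branches through Suslin trees. Ours colors parts of a Hajnal--M\'at\'e graph~\cite{HM} by Knaster posets of size $\aleph_1$, and so it can be inserted into the iteration $\PP$. Since $V^{\PP\cap N}$ and $V^\PP$ have the same projective theory, the well-order then passes to the final model.

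Here is the plan of the paper. Sections~\ref{SecPres} and~\ref{SecMatrix} collect the known preservation results that we need. Section~\ref{SecTree} introduces trees of almost disjoint families, and Section~\ref{SecMain} applies them to Cicho\'n's diagram. Throughout,
\[\theta_1\le\theta_2\le\theta_3\le\theta_4\le\lambda_4\le\lambda_3\le\lambda_2\le\lambda_1\]
are uncountable regular cardinals, and $\lambda_0\ge\lambda_1$ is a cardinal with $\lambda_0^{\aleph_0}=\lambda_0$.

\begin{thm}
Some ccc poset forces
\begin{equation}\label{CM}\tag{$*$}
\begin{gathered}
\add(\Nw)=\theta_1,\quad\cov(\Nw)=\theta_2,\quad\bfr=\af=\theta_3,\quad\non(\Mw)=\theta_4,\\
\cov(\Mw)=\lambda_4,\quad\dfr=\lambda_3,\quad\non(\Nw)=\lambda_2,\quad\cof(\Nw)=\lambda_1,\quad\cfr=\lambda_0.
\end{gathered}
\end{equation}
\end{thm}

The coding is developed in Section~\ref{SecWO}, where we reach our main result.

\begin{thm}
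Assume $V=L$. Then \eqref{CM} holds in a cofinality preserving forcing extension whose reals have a lightface $\Delta^1_3$ well-order.
\end{thm}

The 7-value theorem on well-orders in~\cite{FFMM} is the case $\theta_4=\lambda_4$ and $\lambda_2=\lambda_0<\aleph_\omega$. In particular, the conjecture mentioned above holds for that constellation. Section~\ref{SecQ} discusses the limits of the method.

\medskip
We write $\CC$ for Cohen forcing, $\CC_\mu$ for its FS product of length $\mu$, $\BB$ for the random algebra, $\DD$ for Hechler forcing, $\EE$ for eventually different forcing and $\Loc$ for localization forcing, all as in~\cite{FFMM}. The posets $\DD$ and $\EE$ are $\sigma$-centered, while $\Loc$ and all subalgebras of $\BB$ are $\sigma$-linked. A set of conditions is \emph{linked} if its members are pairwise compatible.

\section{Preservation of unbounded sequences}\label{SecPres}

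The material in this section is due to Judah and Shelah~\cite{JS} and to Brendle~\cite{Br}. We use it in the form given in~\cite[Sect.~2]{FFMM}.

\begin{definition}
Let $\Rb=\la X,Y,\sqsubset\ra$ with ${\sqsubset}\subseteq X\times Y$, and say that $y$ \emph{dominates} $x$ if $x\sqsubset y$. Then $\bfr(\Rb)$ is the least size of a subset of $X$ not dominated by any single $y\in Y$, and $\dfr(\Rb)$ is the least size of a subset of $Y$ whose members together dominate all of $X$.

For $\kappa$ regular, a sequence $\la x_\alpha:\alpha<\kappa\ra$ in $X$ is \emph{strongly $\Rb$-unbounded} if $\{\alpha:x_\alpha\sqsubset y\}$ is bounded in $\kappa$ for every $y\in Y$. Such a sequence witnesses $\bfr(\Rb)\le\kappa\le\dfr(\Rb)$.
\end{definition}

\begin{example}\label{Ex}
We need the following systems (see~\cite{BJ} for the equalities).
\begin{enumerate}[(1)]
\item $\Rb_1=\la\omega^\omega,\mathcal S,\in^*\ra$, where $\mathcal S$ consists of those $\varphi:\omega\to[\omega]^{<\omega}$ such that, for some $k\ge1$, $|\varphi(n)|\le n^k$ for all $n$. Here $\bfr(\Rb_1)=\add(\Nw)$ and $\dfr(\Rb_1)=\cof(\Nw)$.
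\item $\Rb_2=\la\prod_n2^{n+1},\prod_n2^{n+1},\neq^*\ra$, where $\neq^*$ means eventually different. Let $\Rb_2'$ be the system in which $y\in2^\omega$ dominates a code of a Borel null set if it lies outside that set. Then $\cov(\Nw)=\bfr(\Rb_2')\le\bfr(\Rb_2)$ and $\dfr(\Rb_2)\le\dfr(\Rb_2')=\non(\Nw)$.
\item $\Rb_3=\la\omega^\omega,\omega^\omega,\le^*\ra$, with $\bfr(\Rb_3)=\bfr$ and $\dfr(\Rb_3)=\dfr$.
\item $\Rb_4=\la\omega^\omega,\omega^\omega,\neq^*\ra$, with $\bfr(\Rb_4)=\non(\Mw)$ and $\dfr(\Rb_4)=\cov(\Mw)$.
\end{enumerate}
For $i\neq2$ put $\Rb_i'=\Rb_i$.
\end{example}

For the rest of the section, $\Rb=\la X,Y,\sqsubset\ra$ is one of $\Rb_1,\dots,\Rb_4$, and $\kappa$ is regular and uncountable.

\begin{definition}[\cite{JS}]
A poset is \emph{$\kappa$-$\Rb$-good} if for every name $\dot y$ for a member of $Y$ there is a non-empty $H\in[Y]^{<\kappa}$ such that $\Vdash x\not\sqsubset\dot y$ whenever $x\in X$ is dominated by no member of $H$.
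\end{definition}

\begin{lemma}[\cite{JS,Br,Kam}; see {\cite[Sect.~2]{FFMM}}]\label{Good}
\mbox{}
\begin{enumerate}[(a)]
\item Posets of size ${<}\kappa$ are $\kappa$-$\Rb$-good.
\item $\sigma$-centered posets are $\kappa$-$\Rb_1$-good and $\kappa$-$\Rb_2$-good. Subalgebras of $\BB$ are $\kappa$-$\Rb_1$-good.
\item An FS iteration of $\kappa$-$\Rb$-good ccc posets is $\kappa$-$\Rb$-good.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Cohen}
\mbox{}
\begin{enumerate}[(a)]
\item A strongly $\Rb$-unbounded $\kappa$-sequence is added by $\CC_\mu$ for each $\mu\ge\kappa$, and by each ccc FS iteration of length $\kappa$ which uses $\CC$ cofinally often.
\item $\kappa$-$\Rb$-good posets preserve strongly $\Rb$-unbounded $\kappa$-sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $y\in Y$ dominates only a meager subset of $X$, so the Cohen reals witness (a). For (b), the members of the set $H$ associated with $\dot y$ together dominate only boundedly many terms of the sequence.
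\end{proof}

\section{Matrix iterations and Fr\'echet-linked sets}\label{SecMatrix}

Restricted versions of $\EE$ need not be $\Rb_3$-good. We deal with them through the following notions.

\begin{definition}[\cite{Mvert,BCM}]
Let $\PP$ be a poset and $Q\subseteq\PP$.
\begin{enumerate}[(1)]
\item $Q$ is \emph{Fr-linked} if for each sequence $\la p_n:n<\omega\ra$ in $Q$ some condition of $\PP$ forces $\{n:p_n\in\dot G\}$ to be infinite.
\item $Q$ is \emph{uf-linked} if for each such sequence and each non-principal ultrafilter $D$ on $\omega$ some condition forces $\{n:p_n\in\dot G\}$ to meet every member of $D$.
\item $\PP$ is \emph{$\mu$-uf-linked} if it is the union of at most $\mu$ uf-linked sets. It is \emph{$\kappa$-Fr-Knaster} if each subset of size $\kappa$ has an Fr-linked subset of size $\kappa$.
\end{enumerate}
\end{definition}

Singletons are uf-linked, so every $\PP$ is $|\PP|$-uf-linked. Moreover, $\EE$ is $\aleph_0$-uf-linked~\cite[Sect.~3]{BCM}.

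\begin{lemma}[\cite{BCM}]\label{FrUnb}
For $\kappa$ regular uncountable, $\kappa$-Fr-Knaster posets preserve strongly $\Rb_3$-unbounded $\kappa$-sequences.
\end{lemma}
\begin{proof}
Suppose $\la x_\alpha:\alpha<\kappa\ra$ is not preserved. Then there are $\dot y$, $m<\omega$, $B\in[\kappa]^\kappa$ and an Fr-linked set $\{p_\alpha:\alpha\in B\}$ such that $p_\alpha$ forces $x_\alpha(k)\le\dot y(k)$ for all $k\ge m$. Since $\{x_\alpha:\alpha\in B\}$ is unbounded, there are $k\ge m$ and $\alpha_n\in B$ with $x_{\alpha_n}(k)\ge n$ for all $n$. A condition forcing $p_{\alpha_n}\in\dot G$ for infinitely many $n$ leaves no possible value for $\dot y(k)$.
\end{proof}

\begin{definition}[\cite{BS,BCM}]
Let $\nu<\pi$ be uncountable regular cardinals. A \emph{simple matrix iteration} of height $\nu$ and length $\pi$ consists of a function $\Delta:\pi\to\nu$, FS iterations $\la\PP_{\alpha,\xi}:\xi\le\pi\ra$ for $\alpha\le\nu$, and $\PP_{\Delta(\xi),\xi}$-names $\dot\QQ_\xi$ for posets. The $\xi$-th iterand in row $\alpha$ is $\dot\QQ_\xi$ if $\alpha\ge\Delta(\xi)$, and is trivial otherwise. In this paper we also require that
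\begin{enumerate}[(i)]
\item $\PP_{\nu,\xi}$ forces $\dot\QQ_\xi$ to be ccc, and
\item $\Delta(\xi)=\xi+1$ and $\dot\QQ_\xi=\CC$ for $\xi<\nu$.
\end{enumerate}
We have $\PP_{\alpha,\xi}\lessdot\PP_{\beta,\eta}$ for $\alpha\le\beta$ and $\xi\le\eta$. The extension by $\PP_{\alpha,\xi}$ is denoted by $V_{\alpha,\xi}$.
\end{definition}

\begin{theorem}\label{Matrix}
Every simple matrix iteration has the following properties.
\begin{enumerate}[(a)]
\item \emph{(\cite{BF}, \cite[Sect.~2]{BCM})} Any $\PP_{\nu,\xi}$-name for a function from some $\beta<\nu$ into the ordinals is forced to equal a $\PP_{\alpha,\xi}$-name for some $\alpha<\nu$.
\item \emph{(\cite{BS}, \cite[Sect.~3]{FFMM})} The Cohen real added at stage $\alpha<\nu$ is not $\Rb_4$-dominated by any real of $V_{\alpha,\pi}$. Hence, by (a), these Cohen reals form a strongly $\Rb_4$-unbounded $\nu$-sequence in $V_{\nu,\pi}$.
\item \emph{(\cite[Thm.~C]{BCM})} Let $\mu$ be infinite, and suppose that $\PP_{\Delta(\xi),\xi}$ forces $\dot\QQ_\xi$ to be $\mu$-uf-linked for each $\xi<\pi$. Then $\PP_{\nu,\pi}$ is $\kappa$-Fr-Knaster for every regular $\kappa>\mu$.
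\end{enumerate}
\end{theorem}

\section{Trees of Hechler almost disjoint families}\label{SecTree}

We now define a version of Hechler's poset~\cite{Hec} in which almost disjointness is required only along the branches of a tree. Lemmas~\ref{Dagger} and~\ref{Tall} adapt to this setting the diagonalization of Brendle and Fischer~\cite{BF} and its preservation by Fr-Knaster posets~\cite[Thm.~A]{BCM}. Fix an uncountable regular $\kappa$ and a tree $T$ in which, for each node $t$, the set $T_{<t}$ of its predecessors has size ${<}\kappa$.

\begin{definition}
A \emph{$T$-family} is a sequence $\la a_t:t\in T\ra$ of infinite subsets of $\omega$ such that $a_s\cap a_t$ is finite whenever $s<t$. It is \emph{$\kappa$-tall} if, for every infinite $x\subseteq\omega$, the set
\[B_x=\{t\in T:x\cap a_s\text{ is finite for all }s\le t\}\]
has size ${<}\kappa$.
\end{definition}

\begin{definition}
A condition of $\HH_T$ consists of a finite $F_p\subseteq T$, a number $n_p<\omega$ and a function $p:F_p\times n_p\to2$. Let $q\le p$ iff $F_p\subseteq F_q$, $n_p\le n_q$, $p\subseteq q$ and, for each $i\in[n_p,n_q)$, the set $\{t\in F_p:q(t,i)=1\}$ is an antichain of $T$.
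\end{definition}

For a generic $G$, let $a_t=\{i:\exists p\in G\ p(t,i)=1\}$. By density each $a_t$ is infinite. If $s<t$ belong to $F_p$, then $p$ forces $\dot a_s\cap\dot a_t\subseteq n_p$. Thus $\HH_T$ adds a $T$-family.

\begin{lemma}\label{LocLinked}
Every subset of $\CC_\mu\times\HH_T$ of size $\aleph_1$ is a countable union of linked sets. In particular, this poset is Knaster.
\end{lemma}
\begin{proof}
Associate with $p\in\HH_T$ the finite partial function $t\mapsto p(t,\cdot)$ from $T$ into $2^{<\omega}$. Two conditions with compatible associated functions are compatible. Indeed, if $F_p\cap F_q\ne\emptyset$ then $n_p=n_q$ and we take the union, and otherwise we pad with zeros. Conditions of $\CC_\mu$ are also finite partial functions into a countable set. It remains to recall that the poset of finite partial functions from $\omega_1$ into $\omega$ is $\sigma$-centered.
\end{proof}

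\begin{lemma}\label{Dagger}
$\HH_T$ forces the following statement about its generic family.
\begin{enumerate}
\item[$(\dagger)$] For each $B\in[T]^\kappa$ there are $m<\omega$ and a finite $F\subseteq T$ such that, for every $n<\omega$, some $t\in B$ satisfies $F\subseteq T_{<t}$ and $[m,n)\subseteq a_t\cup\bigcup_{s\in F}a_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ force $\dot B\in[T]^\kappa$. For $\kappa$ many $t$ choose $p_t\le p$ with $t\in F_{p_t}$ and $p_t\Vdash t\in\dot B$. Thinning out, we may assume that the sets $F_{p_t}$ form a $\Delta$-system with root $R$, that $n_{p_t}=m$ is constant, and that $p_t\rs(R\times m)=q$ is constant. Fewer than $\kappa$ nodes lie at or below a member of $R$, so we may assume that no $t$ does. We may also assume that $R\cap T_{<t}=F$ is constant. Note that $q\le p$. We show that $q$ forces $m$ and $F$ to be as required.

Let $n<\omega$ and $q'\le q$, where without loss of generality $n_{q'}\ge n$. Pick $t$ such that $F_{p_t}\smallsetminus R$ is disjoint from $F_{q'}$. Define $q''\supseteq q'\cup p_t$ on $(F_{q'}\cup F_{p_t})\times n_{q'}$ as follows. For $s\in F_{p_t}\smallsetminus R$ and $i\in[m,n_{q'})$, put
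\[q''(s,i)=1\quad\text{iff}\quad s=t\text{ and }q'(s',i)=0\text{ for all }s'\in F.\]
Then $q''\le q'$, because $n_{q''}=n_{q'}$. Also $q''\le p_t$, because $q'\le q$ and the only members of $R$ comparable with $t$ are those of $F$. Finally, $q''$ forces $t\in\dot B$ and $[m,n)\subseteq\dot a_t\cup\bigcup_{s\in F}\dot a_s$.
\end{proof}

\begin{lemma}\label{Tall}
If a $T$-family satisfies $(\dagger)$, then every $\kappa$-Fr-Knaster ccc poset forces it to be $\kappa$-tall.
\end{lemma}
\begin{proof}
Suppose $p$ forces that $\dot x$ is infinite and $|B_{\dot x}|\ge\kappa$. Then there are $B\in[T]^\kappa$, $k<\omega$ and an Fr-linked set $\{p_t:t\in B\}$ of extensions of $p$ such that $p_t$ forces $t\in B_{\dot x}$ and $\dot x\cap a_t\subseteq k$. Apply $(\dagger)$ to $B$ to get $m$, $F$ and, for each $n$, a witness $t_n\in B$. We may increase $m$ so that $m\ge k$.

Take a generic filter containing $p_{t_n}$ for infinitely many $n$. For each such $n$ we have $x\cap[m,n)\subseteq\bigcup_{s\in F}a_s$, and so $x\smallsetminus m\subseteq\bigcup_{s\in F}a_s$. But $F\subseteq T_{<t_n}$ and $t_n\in B_x$, so $x\cap a_s$ is finite for all $s\in F$. Hence $x$ is finite, a contradiction.
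\end{proof}

The tree to which we apply these lemmas comes from the approachability ideal.

\begin{theorem}[Shelah \cite{Sh351}; see also \cite{Eis}]\label{Appr}
Let $\sigma$ be regular and uncountable. There are a sequence $\la u_\xi:\xi<\sigma^+\ra$ of bounded subsets of $\sigma^+$ and a club $E\subseteq\sigma^+$ such that every limit $\delta\in E$ with $\cf(\delta)<\sigma$ has a cofinal subset of order type $\cf(\delta)$ all of whose proper initial segments belong to $\{u_\xi:\xi<\delta\}$.
\end{theorem}

\section{Consistency results on Cicho\'n's maximum}\label{SecMain}

Put $\sigma_0=\lambda_0^+$ and $\sigma_{j+1}=\sigma_j^+$ for $j<7$. By Hausdorff's formula, $\sigma_j^{\aleph_0}=\sigma_j$ for $j\le7$. Let $\sigma_8=\pi$ be any regular cardinal above $\sigma_7$ with $\pi^{<\sigma_7}=\pi$, for instance $(2^{\sigma_7})^+$.

Fix $\bar u=\la u_\xi:\xi<\sigma_5\ra$ and $E$ as in Theorem~\ref{Appr} for $\sigma=\sigma_4$. Let $T$ be the set of those $u_\xi$ which have a maximum and have order type ${<}\theta_3$, ordered by end-extension. This is a tree of size at most $\sigma_5$, and each node has fewer than $\theta_3$ predecessors.

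\begin{definition}
A ccc poset is \emph{prepared} if it forces the following.
\begin{enumerate}[(P1)]
\item $\bfr(\Rb_i')\ge\sigma_{2i-1}$ for $1\le i\le4$.
\item For $1\le i\le4$, there are strongly $\Rb_i$-unbounded sequences of length $\sigma_{2i-1}$ and of length $\sigma_{2i}$.
\item There is a $\sigma_5$-tall $T$-family.
\end{enumerate}
\end{definition}

We obtain prepared posets by a variant of the iteration in~\cite[Sect.~5]{BCM}, leaving some stages free for Section~\ref{SecWO}.

\begin{definition}\label{Constr}
Let $\KK=\CC_{\sigma_6}\times\HH_T$, and partition $[\sigma_7,\pi)$ into sets $J_0,\dots,J_5$ of size $\pi$. In $V^\KK$ build a simple matrix iteration of height $\sigma_7$ and length $\pi$, as follows.
\begin{enumerate}[(i)]
\item If $\xi\in J_0$, then $\QQ_\xi=\CC$.
\item If $\xi\in J_i$ with $1\le i\le4$, a bookkeeping function provides a name for a set $Z\in V_{\sigma_7,\xi}$ of fewer than $\sigma_{2i-1}$ reals. By Theorem~\ref{Matrix}(a), choose $\Delta(\xi)$ so that $Z\in V_{\Delta(\xi),\xi}$ is forced.

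For $i=4$ let $\QQ_\xi=\EE^{V_{\Delta(\xi),\xi}}$. For $i=1,2,3$ take in $V_{\Delta(\xi),\xi}$ a transitive model $M\supseteq Z$ of a large fragment of ZFC with $|M|<\sigma_{2i-1}$, and let $\QQ_\xi$ be $\Loc^M$, $\BB^M$ or $\DD^M$, respectively.
\item If $\xi\in J_5$, then $\QQ_\xi$ is any ccc poset of $V_{\sigma_7,\xi}$ of size at most $\aleph_1$. We identify it with a copy on $\omega_1$ or on a smaller ordinal, and choose $\Delta(\xi)$ by Theorem~\ref{Matrix}(a).
\end{enumerate}
Since $\pi$ is regular and $\pi^{<\sigma_7}=\pi$ in $V^\KK$, the bookkeeping can be arranged so that each set of fewer than $\sigma_{2i-1}$ reals of the final model is treated at some stage in $J_i$. Put $\PP=\KK\ast\dot\PP_{\sigma_7,\pi}$.
\end{definition}

\begin{lemma}\label{Prepared}
Whatever is done at the stages in $J_5$, the poset $\PP$ is prepared.
\end{lemma}
\begin{proof}
The poset is ccc, and (P1) holds by the bookkeeping.

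View $V^\KK$ as a Cohen extension of $V^{\HH_T}$. By Lemma~\ref{Cohen}(a), it has strongly $\Rb_i$-unbounded sequences of length $\sigma_j$ for all $i\le3$ and $j\le6$. Viewing it as an $\HH_T$-extension of $V^{\CC_{\sigma_6}}$, we see from Lemma~\ref{Dagger} that it has a $T$-family satisfying $(\dagger)$ for $\kappa=\sigma_5$. Now work in $V^\KK$.

Each iterand of the top row has size ${<}\sigma_1$, or is a subalgebra of $\BB$ of size ${<}\sigma_3$, or is $\sigma$-centered. By Lemma~\ref{Good}, $\PP_{\sigma_7,\pi}$ is $\kappa$-$\Rb_1$-good for all regular $\kappa\ge\sigma_1$ and $\kappa$-$\Rb_2$-good for all regular $\kappa\ge\sigma_3$. Lemma~\ref{Cohen}(b) gives (P2) for $i=1,2$.

In $V_{\Delta(\xi),\xi}$, the iterand $\QQ_\xi$ either has size at most $\sigma_4$ or is $\EE$. Hence it is $\sigma_4$-uf-linked there. By Theorem~\ref{Matrix}(c), $\PP_{\sigma_7,\pi}$ is both $\sigma_5$-Fr-Knaster and $\sigma_6$-Fr-Knaster. Thus Lemma~\ref{FrUnb} gives (P2) for $i=3$, and Lemma~\ref{Tall} gives (P3).

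For $i=4$, the sequence of length $\sigma_7$ comes from Theorem~\ref{Matrix}(b), and the one of length $\pi$ from Lemma~\ref{Cohen}(a).
\end{proof}

In the next proof, the chains of models and the computation of the entries of the diagram follow~\cite{GKMS} and the exposition in~\cite{Mnotes}. We give the details because we must work with models that are only countably closed: in Section~\ref{SecWO} we will have $2^{\aleph_1}=\pi$.

\begin{theorem}\label{Sub}
Every prepared poset $\PP$ has a complete subposet which forces \eqref{CM}, and which forces every projective sentence forced by $\PP$.
\end{theorem}
\begin{proof}
Let $\chi$ be a large regular cardinal and $\lhd$ a well-order of $H(\chi)$. By a \emph{model} we mean an elementary submodel of $\la H(\chi),\in,\lhd\ra$ which is closed under countable sequences and contains $\PP$, $\bar u$, $E$, $T$, all the cardinals fixed so far, and names for witnesses to (P2) and (P3). Since there are definable Skolem functions, an intersection of models is a model.

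Put $\ell_{2i-1}=\theta_i$ and $\ell_{2i}=\lambda_i$ for $1\le i\le 4$. For $j=8,7,\dots,1$, in this order, choose a chain of models $\bar M^j=\la M^j_\alpha:\alpha<\ell_j\ra$ such that
\begin{enumerate}[(i)]
\item $|M^j_\alpha|=\sigma_{j-1}$ and $\sigma_{j-1}\subseteq M^j_\alpha$,
\item $M^j_\beta\in M^j_\alpha$, and hence $M^j_\beta\subseteq M^j_\alpha$, for $\beta<\alpha$, and
\item $\bar M^k\in M^j_\alpha$ for $j<k\le8$.
\end{enumerate}
This is possible because $\sigma_{j-1}^{\aleph_0}=\sigma_{j-1}$. The union $M^j$ of the chain is a model, as $\ell_j$ is regular and uncountable. Finally, take a model $M^0\supseteq\lambda_0$ of size $\lambda_0$ which contains all eight chains as elements, and let
\[N=M^0\cap M^1\cap\dots\cap M^8.\]
Then $N$ is a model, $\lambda_0\subseteq N$ and $|N|=\lambda_0$.

We use the following standard consequences of countable closure and the ccc (see~\cite[Sect.~1]{GKMS}). First, $\PP\cap N\lessdot\PP$. Second, if $G$ is $\PP$-generic, then the reals of $V^*=V[G\cap N]$ are exactly the interpretations of the nice names for reals in $N$, that is, the reals of $N[G]$. Third, $N[G]\prec H(\chi)^{V[G]}$. It follows that $V^*$ and $V[G]$ satisfy the same projective sentences. So it remains to prove \eqref{CM} in $V^*$.

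Let $\delta^j_\alpha=\sup(M^j_\alpha\cap\sigma_j)$, which is less than $\sigma_j$. For $j\le7$ we have $\sigma_j=\sigma_{j-1}^+$, and so $M^j_\alpha\cap\sigma_j=\delta^j_\alpha$.

\begin{clm}\label{Cl1}
For $1\le j\le8$, the sequence $\la\delta^j_\alpha:\alpha<\ell_j\ra$ is increasing, has all its terms in $N$, and is cofinal in $N\cap\sigma_j$.
\end{clm}
\begin{proof}
We have $\delta^j_\alpha\in M^j_{\alpha+1}$, so the sequence is increasing and cofinal in $M^j\cap\sigma_j$. For $k<j$, the model $M^k$ contains $\bar M^j$ and $\alpha$, and hence $\delta^j_\alpha$. For $k>j$, we have $\delta^j_\alpha\in\sigma_j\subseteq M^k$.
\end{proof}

For $1\le j\le8$ let $\Lambda_j=\prod_{k=j}^8\ell_k$, and for $\eta\in\Lambda_j$ let $M_\eta=\bigcap_{k=j}^8M^k_{\eta(k)}$. These sets increase with $\eta$ in the coordinatewise order, their union includes $N$, and each has size $\sigma_{j-1}$.

\begin{clm}\label{Cl2}
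$M_\eta\in N$ for all $\eta\in\Lambda_j$.
\end{clm}
\begin{proof}
We use downward induction on $j$. The set $M^8_\alpha$ belongs to $M^8$ by (ii), and to the other models because they contain $\bar M^8$ and $\alpha$. Let $j<8$ and $\eta'=\eta\rs[j+1,8]$. Then $M_{\eta'}$ belongs to $N$ by the induction hypothesis, and to $M^j_{\eta(j)}$ by (iii). So the $\lhd$-least bijection $e:\sigma_j\to M_{\eta'}$ belongs to both. Therefore
\[M_\eta=M_{\eta'}\cap M^j_{\eta(j)}=e[\sigma_j\cap M^j_{\eta(j)}]=e[\delta^j_{\eta(j)}],\]
and this set belongs to $N$ by Claim~\ref{Cl1}.
\end{proof}

Fix $1\le i\le4$.

\underline{$\bfr(\Rb_i)\le\theta_i$ and $\dfr(\Rb_i)\ge\lambda_i$}. Let $j\in\{2i-1,2i\}$, and let $\la\dot x_\beta:\beta<\sigma_j\ra\in N$ be forced to be strongly $\Rb_i$-unbounded. For each name $\dot y\in N$ for a possible dominating element, the ccc gives $\beta_0<\sigma_j$ such that $\PP$ forces that $\dot y$ dominates no $\dot x_\beta$ with $\beta\ge\beta_0$. By elementarity we can take $\beta_0\in N$. By Claim~\ref{Cl1}, $\la x_{\delta^j_\alpha}:\alpha<\ell_j\ra$ is a strongly $\Rb_i$-unbounded sequence in $V^*$. Its length is $\theta_i$ for $j=2i-1$ and $\lambda_i$ for $j=2i$.

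\underline{$\bfr(\Rb_i')\ge\theta_i$ and $\dfr(\Rb_i')\le\lambda_i$}. Let $j=2i-1$. For $\eta\in\Lambda_j$ we have $|M_\eta|<\sigma_j$. By (P1), some name $\dot y_\eta$ is forced to dominate every member of the domain of $\Rb_i'$ that has a name in $M_\eta$. By Claim~\ref{Cl2} we can take $\dot y_\eta\in N$. The least of $\ell_j,\dots,\ell_8$ is $\theta_i$ and the greatest is $\lambda_i$. Thus $\{y_\eta:\eta\in\Lambda_j\}$ is a dominating family in $V^*$ of size at most $\lambda_i$. Moreover, any fewer than $\theta_i$ reals of $V^*$ have names in a single $M_\eta$, because the $\ell_k$ remain regular. This proves both inequalities.

By Example~\ref{Ex}, the eight inner entries of the diagram now have the required values.

\underline{$\cfr=\lambda_0$}. There are at most $\lambda_0$ names in $N$. Conversely, $\PP$ forces $\cfr>\lambda_0$ by (P1), so $N$ contains a $\lambda_0$-sequence of names for distinct reals. All its terms are in $N$.

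\underline{$\af=\theta_3$}. Since $\bfr\le\af$, it is enough to find a mad family of size $\theta_3$. Let $\delta=M^5\cap\sigma_5$. This is an ordinal of cofinality $\ell_5=\theta_3<\sigma_4$, and $\delta\in E$ because $E\in M^5$. Let $C$ be the $\lhd$-least cofinal subset of $\delta$ as in Theorem~\ref{Appr}. For $\alpha<\theta_3$, let $t_\alpha$ consist of the first $\alpha+1$ elements of $C$. Then $t_\alpha\in T$, and the predecessors of $t_\alpha$ in $T$ are exactly the $t_\beta$ with $\beta<\alpha$.

We check that $t_\alpha\in N$. For $k\ge5$, we have $t_\alpha=u_\xi$ for some $\xi<\delta\subseteq M^k$, so $t_\alpha\in M^k$. For $k<5$, the model $M^k$ contains $\bar M^5$, hence $\delta$ and $C$. It also contains $\alpha$, and so $t_\alpha\in M^k$.

Let $\la\dot a_t:t\in T\ra\in N$ witness (P3). By the previous paragraph, $A=\{a_{t_\alpha}:\alpha<\theta_3\}$ belongs to $V^*$. It is an almost disjoint family of size $\theta_3$. Let $\dot x\in N$ be a name for an infinite subset of $\omega$. By tallness and the ccc, there is $\beta<\sigma_5$ such that $\PP$ forces $\max t<\beta$ for all $t\in B_{\dot x}$. By elementarity we can take $\beta\in N$, and then $\beta<\delta$. Choose $\alpha$ with $\max t_\alpha\ge\beta$. Then $t_\alpha\notin B_x$, so $x\cap a_{t_\gamma}$ is infinite for some $\gamma\le\alpha$. Therefore $A$ is mad in $V^*$.
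\end{proof}

Lemma~\ref{Prepared} and Theorem~\ref{Sub} together give the first theorem of the introduction.

\begin{corollary}\label{MainA}
Some ccc poset forces \eqref{CM}.
\end{corollary}

\section{$\Delta^1_3$ well-orders with large continuum}\label{SecWO}

\begin{theorem}\label{MainB}
Assume $V=L$. Then \eqref{CM} holds in a cofinality preserving forcing extension whose reals have a lightface $\Delta^1_3$ well-order.
\end{theorem}

We first describe the idea. By Theorem~\ref{Sub}, it suffices to find a prepared poset which forces a fixed formula to define the well-order. We fix a definable graph on $\omega_1$, and attach to each $g\in2^{\omega_1}$ with constructible initial segments a countable family of stationary sets. A pair of reals is coded at $g$ by making the graph countably chromatic on some of these sets. A preliminary forcing supplies $\pi$ many such $g$. The main point is that the iteration neither creates new ones nor colors any set by accident.

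Let $\pi=\sigma_7^+$, and let $W$ be the extension of $L$ obtained by adding $\pi$ Cohen subsets of $\omega_1$ with countable support. This forcing is countably closed and $\aleph_2$-cc, so it preserves cofinalities and adds no countable sequences. In $W$ we have $\lambda_0^{\aleph_0}=\lambda_0$ and $2^{\aleph_1}=\pi^{<\pi}=\pi$. Hence Section~\ref{SecMain} applies with ground model $W$.

Jensen's canonical $\diamondsuit$-sequence is $\Sigma_1$-definable without parameters over $L_{\omega_1}$. (In its construction by $<_L$-least counterexamples, a counterexample exists at every countable limit stage.) A routine coding turns it into an equally definable sequence $\la(g_\delta,n_\delta,h_\delta):\delta<\omega_1\ra$ with the following property: for all $g:\omega_1\to2$, $n<\omega$ and $h:\omega_1\to\omega_1$, there are stationarily many $\delta$ with
\[(g_\delta,n_\delta,h_\delta)=(g\rs\delta,n,h\rs\delta).\]
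Countably closed forcing preserves $\diamondsuit$-sequences, so this property holds in $W$ as well.

For limit $\delta<\omega_1$, let $K_\delta$ be the $<_L$-least cofinal subset of $\delta$ of order type $\omega$ which meets every fiber of $h_\delta$ that is unbounded in $\delta$. For other $\delta$ let $K_\delta=\emptyset$. Call $\alpha$ and $\delta$ \emph{adjacent} if $\alpha\in K_\delta$. This is a version of the graph of Hajnal and M\'at\'e~\cite{HM}. A \emph{coloring} of $U\subseteq\omega_1$ is a function $U\to\omega$ which gives different values to adjacent points. For $g\in2^{\omega_1}$ and $w\subseteq\omega$ put
\[S(g,w)=\{\delta<\omega_1:\delta\text{ is a limit, }g_\delta=g\rs\delta\text{ and }n_\delta\in w\}.\]
Note that $S(g,w)\cap S(g',w')$ is countable if $g\neq g'$, and is empty if $w\cap w'=\emptyset$.

Below, the value of a regressive function at $\delta$ may be any finite object built from ordinals less than $\delta$. This is harmless, since for club many $\delta$ such objects are coded by ordinals less than $\delta$. All clubs are taken to consist of infinite ordinals. Clause (2) of the next definition is a form of Shelah's stationary chain condition~\cite{Sh80}.

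\begin{definition}
Let $S\subseteq\omega_1$.
\begin{enumerate}[(1)]
\item $S$ is \emph{rich} if, for every club $C$ and every regressive $r$ on $S\cap C$, there are adjacent $\varepsilon,\delta\in S\cap C$ with $r(\varepsilon)=r(\delta)$.
\item A poset is \emph{$S$-linked} if for each sequence $\la p_\delta:\delta\in S\ra$ of conditions there are a club $C$ and a regressive $r$ on $S\cap C$ such that $p_\varepsilon$ and $p_\delta$ are compatible whenever $r(\varepsilon)=r(\delta)$.
\end{enumerate}
\end{definition}

A rich set has no coloring. Every $\sigma$-linked poset is $S$-linked for all $S$, and so is $\KK$ by Lemma~\ref{LocLinked}.

\begin{lemma}\label{Rich}
In $W$, the set $S=S(g,\{n\})$ is rich for all $g\in2^{\omega_1}$ and $n<\omega$.
\end{lemma}
\begin{proof}
Given $C$ and an ordinal-valued regressive $r$, put $h(\alpha)=1+r(\alpha)$ for $\alpha\in S\cap C$ and $h(\alpha)=0$ otherwise. For club many $\delta$, each fiber $h^{-1}\{\beta\}$ with $\beta<\delta$ is either included in $\delta$ or unbounded in $\delta$. Pick such a limit $\delta\in C$ at which $(g,n,h)$ is guessed. Then $\delta\in S\cap C$ and $0<h(\delta)<\delta$. The fiber of $h$ that contains $\delta$ is therefore unbounded in $\delta$, so it contains some $\varepsilon\in K_\delta$. Thus $\varepsilon\in S\cap C$ is adjacent to $\delta$, and $r(\varepsilon)=r(\delta)$.
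\end{proof}

\begin{lemma}\label{Slinked}
\mbox{}
\begin{enumerate}[(a)]
\item If $S$ is rich, then every $S$-linked ccc poset forces $S$ to be rich.
\item An FS iteration of $S$-linked ccc posets is $S$-linked.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the fact that every club of a ccc extension includes a club of the ground model.

(a) Let $p$ force that $\dot r$ is regressive on $S\cap C$, where $C$ is a ground model club. For $\delta\in S\cap C$ choose $p_\delta\le p$ deciding $\dot r(\delta)$, say as $r_1(\delta)$. Shrinking $C$, let $r_2$ witness $S$-linkedness for these conditions. Richness, applied to $\delta\mapsto(r_1(\delta),r_2(\delta))$, gives adjacent $\varepsilon,\delta$ such that $r_1(\varepsilon)=r_1(\delta)$ and $p_\varepsilon,p_\delta$ are compatible. A common extension forces $\dot r(\varepsilon)=\dot r(\delta)$.

(b) We use induction on the length. At a successor step, let $(p_\delta,\dot q_\delta)$ be given for $\delta\in S$. Take a name $\dot r$ for a witness for $\la\dot q_\delta:\delta\in S\ra$, defined on $S\cap C$ for a ground model club $C$. Extend $p_\delta$ to $p'_\delta$ deciding $\dot r(\delta)$ as $r_1(\delta)$, and let $r_2$ be a witness for the conditions $p'_\delta$. Then $(r_1,r_2)$ is a witness for the given sequence.

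At a limit step, let $\la p_\delta:\delta\in S\ra$ be given. List $0$ and the members of all the supports as $\la\xi_\beta:\beta<\omega_1\ra$, with repetitions allowed. By the induction hypothesis, choose witnesses $C_\beta,r_\beta$ for $\la p_\delta\rs(\xi_\beta+1):\delta\in S\ra$. Let $C$ be a club included in the diagonal intersection of the $C_\beta$, such that $\supp(p_\varepsilon)\subseteq\{\xi_\beta:\beta<\delta\}$ whenever $\delta\in C$ and $\varepsilon\in S\cap\delta$. For $\delta\in S\cap C$ choose $\beta(\delta)<\delta$ such that
\[\supp(p_\delta)\cap\{\xi_\beta:\beta<\delta\}\subseteq\xi_{\beta(\delta)}+1,\]
and put $r(\delta)=(\beta(\delta),r_{\beta(\delta)}(\delta))$. Suppose $\varepsilon<\delta$ and $r(\varepsilon)=r(\delta)$. Then the supports of $p_\varepsilon$ and $p_\delta$ meet only inside $\xi_{\beta(\delta)}+1$, and the restrictions of the two conditions to this ordinal are compatible. Hence $p_\varepsilon$ and $p_\delta$ are compatible.
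\end{proof}

For $U\subseteq\omega_1$, let $\QQ(U)$ be the poset of colorings of finite subsets of $U$, ordered by reverse inclusion. It has size at most $\aleph_1$ and adds a coloring of $U$. The next lemma holds in any extension of $L$ with the same $\omega_1$.

\begin{lemma}\label{QU}
$\QQ(U)$ is Knaster, and it is $S$-linked whenever $S\cap U$ is countable.
\end{lemma}
\begin{proof}
Consider any sequence $\la p_\delta:\delta\in S\ra$ such that $\delta\notin\dom p_\delta$ for all large $\delta$. Let $C$ be a club of such large $\delta$ with $\dom p_\varepsilon\subseteq\delta$ for all $\varepsilon\in S\cap\delta$. For $\delta\in S\cap C$ the set
\[k_\delta=\delta\cap\bigcup\{K_\beta:\beta\in\dom p_\delta\smallsetminus\delta\}\]
is finite, because each such $\beta$ is strictly above $\delta$. Put $r(\delta)=(p_\delta\rs\delta,k_\delta)$.

Suppose $\varepsilon<\delta$ and $r(\varepsilon)=r(\delta)$. Then $p_\varepsilon\cup p_\delta$ is a function. If it is not a coloring, then some $\alpha\in\dom p_\varepsilon\smallsetminus\varepsilon$ is adjacent to some $\beta\in\dom p_\delta\smallsetminus\delta$. Since $\alpha<\delta\le\beta$, this gives $\alpha\in k_\delta=k_\varepsilon\subseteq\varepsilon$, a contradiction. So $p_\varepsilon$ and $p_\delta$ are compatible.

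If $S\cap U$ is countable, the argument applies to every sequence indexed by $S$, which proves the second assertion. For the first, thin out a given uncountable set of conditions so that their domains form a $\Delta$-system. An ordinal outside the root lies in at most one domain. Hence we can choose distinct members $p_\delta$, for $\delta<\omega_1$, with $\delta\notin\dom p_\delta$ for all large $\delta$. Now apply Fodor's lemma to $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainB}]
In $L$ fix a sequence $\la d_{\alpha,k}:\alpha<\omega_1,\ k<\omega\ra$ of pairwise almost disjoint infinite subsets of $\omega$ which is $\Sigma_1$-definable without parameters over $L_{\omega_1}$. For $r\subseteq\omega$ and $\alpha<\omega_1$ let
\[z^r_\alpha=\{k<\omega:r\cap d_{\alpha,k}\text{ is infinite}\}.\]
For $x,y\in2^\omega$ let $x*y=\{4k+x(k):k<\omega\}\cup\{4k+2+y(k):k<\omega\}$. Note that $x*y\subseteq x'*y'$ implies $x=x'$ and $y=y'$.

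Over $W$, carry out the construction in Definition~\ref{Constr}. Split the free stages $J_5$ into two sets $I_0$ and $I_1$ of size $\pi$, and choose in $W$ distinct functions $g^\xi\in2^{\omega_1}$ for $\xi\in I_1$.
\begin{enumerate}[(1)]
\item At $\xi\in I_0$, a bookkeeping function provides a sequence $\la z_\alpha:\alpha<\omega_1\ra$ of subsets of $\omega$. We use almost disjoint coding~\cite{JSol}, a $\sigma$-centered poset of size $\aleph_1$, to add an $r$ with $z^r_\alpha=z_\alpha$ for all $\alpha$.
\item At $\xi\in I_1$, a bookkeeping function provides a pair $(x_\xi,y_\xi)$ of members of $2^\omega$. Let $\eta\le\xi$ be least in $I_1$ with $x_\eta=x_\xi$. If $y_\xi\neq x_\zeta$ for all $\zeta\le\eta$ in $I_1$, put $w_\xi=x_\xi*y_\xi$. Otherwise put $w_\xi=\emptyset$. We force with $\QQ(S(g^\xi,w_\xi))$.
\end{enumerate}
As $\pi^{\aleph_1}=\pi$, we can arrange that all such sequences and pairs of the final model are treated. The resulting poset $\PP$ is prepared by Lemma~\ref{Prepared}. It is an FS iteration, with first step $\KK$, in which every later iterand is $\sigma$-linked or of the form $\QQ(U)$. In particular it is an FS iteration of Knaster posets, and so it is Knaster.

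Let $G$ be $\PP$-generic over $W$. In $W[G]$ put $o(x)=\min\{\xi\in I_1:x_\xi=x\}$, and let $x\prec y$ iff $o(x)<o(y)$. Since $o$ is injective, $\prec$ is a well-order of $2^\omega$. By construction, $w_\xi=x_\xi*y_\xi$ if $x_\xi\prec y_\xi$, and $w_\xi=\emptyset$ otherwise.

\begin{clm}\label{Branch}
A function $g\in2^{\omega_1}\cap W[G]$ belongs to $W$ iff all its proper initial segments belong to $L$.
\end{clm}
\begin{proof}
One direction holds because $W$ and $L$ have the same countable sequences of ordinals. For the other, let $p$ force that all proper initial segments of $\dot g$ are in $L$. Choose $p_\alpha\le p$ deciding $\dot g\rs\alpha$, and an uncountable $X\subseteq\omega_1$ such that $\{p_\alpha:\alpha\in X\}$ is linked. The values decided by these conditions cohere to some $g^*\in W$. By the ccc, some $q\le p$ forces that $p_\alpha\in\dot G$ for uncountably many $\alpha\in X$. Thus $q\Vdash\dot g=g^*$.
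\end{proof}

\begin{clm}\label{Code}
In $W[G]$, $x\prec y$ iff there is a $g\in2^{\omega_1}$, with all proper initial segments in $L$, such that $S(g,x*y)$ has a coloring.
\end{clm}
\begin{proof}
If $x\prec y$, take $\xi\in I_1$ with $(x_\xi,y_\xi)=(x,y)$, and use $g=g^\xi$.

Conversely, let $g$ be as stated. Then $g\in W$ by Claim~\ref{Branch}. Fix $n\in x*y$ and let $S=S(g,\{n\})$. This set is rich in $W$ by Lemma~\ref{Rich}, but it has a coloring in $W[G]$. By Lemma~\ref{QU}, every iterand of $\PP$ is $S$-linked, except possibly at a stage $\xi\in I_1$ with $g^\xi=g$. By Lemma~\ref{Slinked} such a stage must exist. It is unique, and $S$ is still rich when it is reached.

If $n\notin w_\xi$, then $S(g,w_\xi)\cap S=\emptyset$. The rest of the iteration, from stage $\xi$ on, is then an FS iteration of $S$-linked ccc posets, and so $S$ is rich in $W[G]$. This is a contradiction, so $n\in w_\xi$.

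As $\xi$ does not depend on $n$, we have $x*y\subseteq w_\xi$. Hence $w_\xi$ is non-empty, so $x_\xi\prec y_\xi$ and $w_\xi=x_\xi*y_\xi$. It follows that $x=x_\xi$ and $y=y_\xi$.
\end{proof}

We now express the criterion of Claim~\ref{Code} projectively, by a standard use of almost disjoint coding (compare~\cite{CF}). Fix an arithmetical surjection from $\mathcal P(\omega)$ onto $2\times\omega\times\mathcal P(\omega\times\omega)$, and write $(g^r(\alpha),f^r(\alpha),e^r_\alpha)$ for the image of $z^r_\alpha$. Let $\Phi(r,x,y)$ say that, for every $\alpha<\omega_1$,
\begin{enumerate}[(i)]
\item $e^r_\alpha$ is a well-order of $\omega$, and $g^r\rs\alpha\in L_\gamma$ where $\gamma$ is its order type, and
\item $f^r$ restricts to a coloring of $S(g^r,x*y)\cap\alpha$.
\end{enumerate}
Every $\omega_1$-sequence of subsets of $\omega$ in $W[G]$ has the form $\la z^r_\alpha:\alpha<\omega_1\ra$, and every constructible member of $2^{<\omega_1}$ lies in a countable $L_\gamma$. So Claim~\ref{Code} gives
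\[x\prec y\iff\exists r\ \Phi(r,x,y).\]

Let $s_\alpha$ be the restriction to $\alpha+1$ of the three sequences $\la d_{\beta,k}\ra$, $\la(g_\delta,n_\delta,h_\delta)\ra$ and $\la K_\delta\ra$. The relation ``$s=s_\alpha$'' is $\Sigma_1$ over $L_{\omega_1}$. Since $\omega_1=\omega_1^L$, it is also $\Sigma_1$ over $H(\omega_1)$. Clauses (i) and (ii) are $\Delta_1$ over $H(\omega_1)$ in the arguments $r,x,y,\alpha,s_\alpha$. Therefore $\Phi$ can be written as
\[\forall\alpha\ \forall s\ \bigl(s=s_\alpha\ \rightarrow\ \text{(i) and (ii) hold as computed from }s\bigr).\]
This is $\Pi_1$ over $H(\omega_1)$ without parameters, and hence $\Pi^1_2$ (see~\cite[Ch.~25]{Jech}).

Thus $\PP$ forces that one fixed lightface $\Sigma^1_3$ formula defines a well-order of $2^\omega$. This assertion is a projective sentence. By Theorem~\ref{Sub}, applied in $W$, some complete subposet of $\PP$ forces it together with \eqref{CM}. A $\Sigma^1_3$ linear order of $2^\omega$ is $\Delta^1_3$, since $x\not\prec y$ iff $x=y$ or $y\prec x$. Both steps of the extension of $L$ preserve cofinalities, so the proof is complete.
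\end{proof}

\section{Discussion and open problems}\label{SecQ}

Theorem~\ref{MainB} is optimal in two respects. The diagram cannot take more than 10 values, and by Mansfield's theorem~\cite{Man} a $\Sigma^1_2$ well-order of the reals implies CH. On the other hand, as in~\cite{GKMS}, we allow a singular value only for $\cfr$. The models without well-orders in~\cite{FFMM,BCM} also allow $\non(\Nw)=\cfr$ to be singular, and this case is not covered here.

We have treated only the ordering of the diagram which extends the 7-value constellation of~\cite{FFMM}. Kellner, Shelah and T\u{a}nasie~\cite{KST} found a second ordering, with $\bfr<\cov(\Nw)$ and $\non(\Nw)<\dfr$. The lemmas of Sections~\ref{SecTree} and~\ref{SecWO} do not depend on the ordering, but one would need an analogue of Lemma~\ref{Prepared} for iterations with finitely additive measures.

\begin{question}
Does Theorem~\ref{MainB} hold for the ordering of~\cite{KST}?
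\end{question}

Our method gives only an upper bound for $\af$. To make $\af$ an eleventh value, one would have to destroy every small mad family of the submodel extension, including those which are cofinal in the chains of models.

\begin{question}
Is Cicho\'n's maximum consistent with $\af$ being different from all ten values?
\end{question}

\end{document}
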